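\documentclass[11pt, letterpaper]{amsart}
\usepackage{fullpage,amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}
\title{Supercharacters of unipotent groups defined by involutions in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a supercharacter theory for the group of unitary elements of $1+\fg$, where $\fg$ is any finite nilpotent ring with an anti-involution, and we describe both its superclasses and its supercharacters. In odd characteristic it is the theory of Andrews and of Andr\'e--Freitas--Neto. In characteristic two it applies to the unipotent unitary, orthogonal and symplectic groups. For the symplectic groups in characteristic two we classify the superclasses. We show that the intersections with type $A$ superclasses do not form a supercharacter theory there, and that our theory is the coarsest one refining them.
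\end{abstract}

\maketitle

\section{Introduction}

The irreducible characters of the unitriangular group $UT_n(\F_q)$ are out of reach, and the basic characters of Andr\'e \cite{A} serve as a computable substitute. Diaconis--Isaacs \cite{DI} axiomatize them as supercharacters and extend them to all algebra groups $G=1+\fg$. The superclasses of $G$ are the sets
\[
\widehat K_g=1+G(g-1)G.
\]

\bigbreak

The unipotent groups of the other classical types have the form $U=\{u\in G\mid u^\dagger=u^{-1}\}$ for an anti-involution $\dagger$. Andr\'e--Neto \cite{AN} treat the orthogonal and symplectic groups. Andrews \cite{And} treats all pattern groups $G$ on which $\dagger$ is a reflection in the antidiagonal up to scalars, and Andr\'e--Freitas--Neto \cite{AFN} treat all algebra groups. In each case the superclasses are the nonempty sets $U\cap\widehat K_g$. Panov \cite{Pan} gives a refinement in types $B$ and $D$. All of these papers assume that the characteristic is odd. The assumption is built into the methods: \cite{And} and \cite{AFN} use an equivariant bijection from $U$ to its Lie algebra, such as the Cayley map, and \cite{AFN} also uses the Glauberman correspondence.

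\bigbreak

In this paper we remove the assumption. Theorem~\ref{main} gives a supercharacter theory of $U$ for every finite nilpotent ring with an anti-involution. The ring need not be an algebra over a field, and groups defined by quadratic forms are allowed as well. Theorem~\ref{split} recovers the theories of \cite{And,AFN}, and extends their orbit formula to the unitary and orthogonal groups in characteristic two.

\bigbreak

The statements of \cite{And,AFN} themselves fail in characteristic two, for two reasons. First, $U$ can be larger than its Lie algebra. We compute the ratio in Theorem~\ref{order}, and deduce the order of the unitary group of the modular group algebra of any finite $2$-group. Second, the sets $U\cap\widehat K_g$ need not be the superclasses of any theory. This already happens for $USp_4(\F_q)$. For the unipotent symplectic groups our theory is the smallest possible correction (Theorem~\ref{coarsest}).

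\bigbreak

Our method replaces the linear action on the Lie algebra by a fractional linear action of a larger group on $U$ itself. This larger group is borrowed from the doubling method of Piatetski-Shapiro--Rallis \cite{GPR}. The passage from a permutation group with a regular subgroup to a ring of functions is Schur's; its relation to supercharacters is explained by Hendrickson \cite{Hen}. Our quadratic structures are a version of Bak's form parameters \cite{Bak} for rings without identity, close to the odd form rings of Voronetsky \cite{Vor}. The matrices of Lemma~\ref{move} are modeled on Wall's parametrization of isometries \cite{Wall}.

\bigbreak

Section~\ref{mainresult} states the main results, and Section~\ref{examples} applies them to the classical groups. Section~\ref{background} collects the algebra that we need. We construct the superclasses in Section~\ref{superclasses} and finish the proofs in Section~\ref{supercharacters}. Section~\ref{symplectic} is devoted to the symplectic groups in characteristic two.

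\section{Main result}\label{mainresult}

\subsection{Supercharacter theories}

A \emph{supercharacter theory} of a finite group consists of a partition of the group into \emph{superclasses} and an equally large set of characters, the \emph{supercharacters}. The supercharacters must be constant on superclasses, and each irreducible character must occur in exactly one of them. The supercharacter whose set of constituents is $X$ is then a positive multiple of
\[
\sigma_X=\sum_{\rho\in X}\rho(1)\rho ,
\]
and the superclasses determine the sets $X$. The superclass sums span a subalgebra of the group algebra, so a product of superclasses is a union of superclasses. See \cite[Section 2]{DI} and \cite{Hen}. We regard supercharacters as defined up to positive scalars.

\subsection{Groups defined by anti-involutions and quadratic structures}

Let $\fg$ be a finite nilpotent associative ring, and let $\dagger$ be an involutive antiautomorphism of $\fg$. Let $A=\mathbb Z\oplus\fg$ be the ring obtained by adjoining an identity, and put $G=1+\fg$. We extend $\dagger$ to $A$, and to matrices by $(S^\dagger)_{ij}=(S_{ji})^\dagger$. We write $g^{-\dagger}$ for $(g^\dagger)^{-1}$.

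\bigbreak

A \emph{quadratic structure} on $\fg$ consists of an additive subgroup $\fu$ and a map $Q:\fg\to\fg/\fu$ such that, for all $a,a'\in\fg$ and $b\in A$,
\begin{enumerate}
\item $\fu_{\min}\subseteq\fu\subseteq\fu_{\max}$ and $b^\dagger\fu b\subseteq\fu$, where
\[
\fu_{\min}=\{x-x^\dagger\mid x\in\fg\}\quad\text{and}\quad \fu_{\max}=\{x\in\fg\mid x^\dagger=-x\};
\]
\item $t+t^\dagger=a^\dagger a$ for all $t$ in the coset $Q(a)$;
\item $Q(a+a')=Q(a)+Q(a')+a^\dagger a'$ and $Q(ab)=b^\dagger Q(a)b$ in $\fg/\fu$.
\end{enumerate}
By (1), every coset of $\fu$ is stable under $\dagger$. Extend $Q$ to $A$ by $Q(k+a)=ka+Q(a)$ for $k\in\mathbb Z$ and $a\in\fg$. The \emph{group} of the quadratic structure is
\[
U=\{u\in G\mid Q(u)=0\}=\{1+x\mid -x\in Q(x)\}.
\]
It is a subgroup of $\{u\in G\mid u^\dagger=u^{-1}\}$, with equality if $\fu=\fu_{\max}$ (Lemma~\ref{identities}). The next lemma, proved in Section~\ref{background}, shows that every group defined by an anti-involution arises in this way.

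\begin{lem}\label{core}
Let $\fg$ be any finite nilpotent ring with an anti-involution. There is a canonical $\dagger$-stable subring $\fg_0$, with a canonical quadratic structure, whose group is $\{u\in 1+\fg\mid u^\dagger=u^{-1}\}$. If $|\fg|$ is odd, then $\fg_0=\fg$. If $\fh$ is a left ideal of $\fg$ with $\fh+\fh^\dagger=\fg$ and $\fh^\dagger\fh=0$, then $\fh\cap\fg_0$ has the same properties in $\fg_0$, and $Q$ vanishes on it.
\end{lem}

\subsection{Main theorem}

Fix a quadratic structure on $\fg$ with group $U$. For $u=1+x\in U$, define
\begin{equation}\label{eqK}
K_u=\{1+gx(1-sx)^{-1}g^\dagger\mid g\in G,\ s\in Q(g)\}.
\end{equation}
When $\fu=\fu_{\max}$, the condition on $s\in\fg$ is simply $s+s^\dagger=g^\dagger g-1$.

\bigbreak

Let $c=(c_1,\dots,c_k)$ be a row with entries in $\fg$. Call $S\in M_k(A)$ \emph{$c$-unitary} if
\[
S+S^\dagger+S^\dagger c^\dagger cS=0\quad\text{and}\quad -S_{ii}\in Q((cS)_i)\text{ for all }i,
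\]
and put $w(c,S)=1+cSc^\dagger$. For a left ideal $\fm$ of $\fg$, define $U_\fm=U\cap(1+\fm)$ and
\[
N_\fm=\{w(c,S)\mid c\text{ is a row with entries in }\fm^\dagger,\ S\text{ is $c$-unitary}\}.
\]
We will see that $N_\fm$ is a normal subgroup of $U_\fm$ with abelian quotient. An \emph{admissible pair} $(\fm,\tau)$ consists of a left ideal $\fm$ and a linear character $\tau$ of $U_\fm$ that is trivial on $N_\fm$. It is \emph{maximal} if there is no admissible pair $(\fm',\tau')$ with $\fm'\supsetneq\fm$ and $\tau'$ extending $\tau$. For an admissible pair, define
\begin{equation}\label{eqchi}
\chi_{\fm,\tau}(u)=\frac{|\fg:\fm|}{|K_u|}\sum_{v\in K_u\cap U_\fm}\tau(v).
\end{equation}

\begin{thm}\label{main}
Let $U$ be the group of a quadratic structure on a finite nilpotent ring $\fg$.
\begin{enumerate}[label=\emph{(\alph*)}]
\item The sets $K_u$ are the superclasses of a supercharacter theory of $U$, and $K_u\subseteq U\cap\widehat K_u$.
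\item The functions $\chi_{\fm,\tau}$ are characters of $U$.
\item The supercharacters are exactly the $\chi_{\fm,\tau}$ with $(\fm,\tau)$ maximal.
\item Suppose that $\fg$ has a left ideal $\fh$ with $\fh+\fh^\dagger=\fg$, $\fh^\dagger\fh=0$ and $Q(\fh)=0$. Then every supercharacter has the form $\chi_{\fm,\tau}=\Ind_{U_\fm}^U(\tau)$ for some maximal pair.
\end{enumerate}
\end{thm}

Different maximal pairs may give the same supercharacter. In many cases there is also a description in terms of $\fu$. Suppose that $\fg$ is an ideal in a ring $R$ with identity to which $\dagger$ extends, and that $\epsilon\in R$ satisfies $\epsilon+\epsilon^\dagger=1$. Let $\fu$ be $\fu_{\min}$ or $\fu_{\max}$. Then $Q(a)=a^\dagger\epsilon a+\fu$, for $a\in\fg$, defines a quadratic structure, which we call \emph{split}. Put
\[
f(1+x)=x(1+\epsilon x)^{-1},
\]
and let $G$ act on $\fu$ by $g\cdot z=gzg^\dagger$. It then also acts on the group $\widehat\fu$ of linear characters of $(\fu,+)$.

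\begin{thm}\label{split}
For a split quadratic structure, $f$ is a bijection from $U$ to $\fu$, and the following hold.
\begin{enumerate}[label=\emph{(\alph*)}]
\item If $z=f(u)$, then $f(K_u)=\{gz(1+tz)^{-1}g^\dagger\mid g\in G,\ t\in\fu\}$.
\item For each $\lambda\in\widehat\fu$, the function $u\mapsto|K_u|^{-1}\sum_{v\in K_u}\lambda(f(v))$ is $\sigma_X/\sigma_X(1)$ for a supercharacter $\sigma_X$. Each $\sigma_X$ is the sum of the functions $\lambda\circ f$ that give rise to it.
\item If $\fu=\fu_{\min}$, then $f(K_u)=G\cdot f(u)$, and the supercharacters are the sums $\sum_{\mu\in G\cdot\lambda}\mu\circ f$.
\item If $\epsilon$ commutes with $\fg$, then $\fu_{\min}=\fu_{\max}$ and $K_u=U\cap\widehat K_u$.
\end{enumerate}
\end{thm}

\section{Supercharacter theories of unipotent classical groups}\label{examples}

We give the principal examples before turning to the proofs. Let $J$ be the matrix with ones on the antidiagonal and zeros elsewhere.

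\subsection{Odd characteristic and pattern groups}

If $|\fg|$ is odd, take $R=(\mathbb Z/|\fg|\mathbb Z)\oplus\fg$ and $\epsilon=1/2$. Then $f(1+x)=2x(2+x)^{-1}$ is the Cayley map. By Theorem~\ref{split}(d), our theory agrees with those of \cite{AN,And,AFN} wherever they are defined.

\bigbreak

Now let $\fg\subseteq\mathfrak{ut}_n(\F_q)$ be a pattern algebra, and suppose that $\dagger$ maps $\F_qe_{ij}$ to $\F_qe_{n+1-j,n+1-i}$ for all $e_{ij}\in\fg$. This is the setting of \cite{And}, with $q$ arbitrary. The matrices in $\fg$ supported in the rows $i\le n/2$ form a left ideal $\fh$, a variant of the ideal used in \cite{And}, with $\fh+\fh^\dagger=\fg$ and $\fh^\dagger\fh=0$. By Lemma~\ref{core} and Theorem~\ref{main}, the group $\{u\in G\mid u^\dagger=u^{-1}\}$ has a supercharacter theory whose supercharacters are induced from linear characters.

\begin{remark}
Theorem~\ref{main}(d) needs a hypothesis even for odd $q$. Take $\fg=\{x\in\mathfrak{ut}_4(\F_q)\mid x_{12}=x_{34}\}$ with the symplectic anti-involution for which $e_{12}^\dagger=e_{34}$ and $e_{23}^\dagger=-e_{23}$. Then $U=1+\fu$ is abelian. Let $\lambda(z)=\theta(z_{14})$, where $\theta$ is a nontrivial additive character of $\F_q$. At $1+e_{23}$ the function in Theorem~\ref{split}(b) equals $q^{-1}\sum_{\beta}\theta(\beta^2)$, which has absolute value $q^{-1/2}$. For a monomial character of an abelian group it would have absolute value $0$ or $1$.
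\end{remark}

\subsection{Unipotent unitary groups}

Let $\fg$ be a nilpotent $\F_{q^2}$-algebra with $(\beta x)^\dagger=\beta^qx^\dagger$. Take $R=\F_{q^2}\oplus\fg$ and $\epsilon\in\F_{q^2}$ with $\epsilon+\epsilon^q=1$. Parts (c) and (d) of Theorem~\ref{split} apply for every $q$. So the superclasses are the sets $U\cap\widehat K_u$, and the supercharacters are orbit sums. This includes the unipotent unitary group $UU_n(\F_{q^2})$ for even $q$.

\subsection{Unipotent orthogonal and symplectic groups}\label{osp}

Let $q$ be even, $\fg=\mathfrak{ut}_{2n}(\F_q)$ and $x^\dagger=Jx^tJ$. Let $R$ be the ring of upper triangular matrices, and let $\epsilon=e_{11}+\dots+e_{nn}$.

If $\fu=\fu_{\max}$, then $U$ is the unipotent symplectic group $USp_{2n}(\F_q)$. If $\fu=\fu_{\min}$, then $g\in U$ exactly when $g^tJ\epsilon g-J\epsilon$ is alternating. Thus $U$ is the group of unitriangular isometries of the quadratic form $v^tJ\epsilon v$, which is a Sylow $2$-subgroup of $\Omega^+_{2n}(q)$, and Theorem~\ref{split}(c) applies. Theorem~\ref{main}(d) applies to both groups.

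For $\Omega^-_{2n}(q)$, enlarge $R$ by $\F_qe_{n+1,n}$ and let $\fg$ be its radical. Then add $e_{n+1,n}+\beta e_{n,n+1}$ to $\epsilon$, where $t^2+t+\beta$ is irreducible over $\F_q$.

\section{Background}\label{background}

\subsection{Quadratic structures}

\begin{lem}\label{identities}
For $a\in A$, $m\in\fg$, $g\in G$ and $s\in Q(g)$, we have
\[
Q(a+m)=Q(a)+Q(m)+a^\dagger m,\qquad Q(ga)=Q(a)+a^\dagger Q(g)a,\qquad s+s^\dagger=g^\dagger g-1.
\]
The set $U$ is a subgroup of $\{u\in G\mid u^\dagger=u^{-1}\}$, with equality if $\fu=\fu_{\max}$. The fibers of $Q$ on $G$ are the cosets $Ug$.
\end{lem}

\begin{proof}
The first and third identities follow from the axioms and the way $Q$ was extended. The second is the first with $m=(g-1)a$. The remaining claims follow from the second and third.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{core}]
Let $\fr$ be the set of $a\in\fg$ such that $a^\dagger a=t+t^\dagger$ for some $t\in\fg$. If $t$ and $t'$ serve for $a$ and $a'$, then $t+t'+a^\dagger a'$ serves for $a+a'$, and $b^\dagger tb$ serves for $ab$. Hence $\fr$ is a right ideal, and $\fg'=\fr\cap\fr^\dagger$ is a $\dagger$-stable subring. If $(1+x)^\dagger=(1+x)^{-1}$, then $x^\dagger x=xx^\dagger=-x-x^\dagger$, so $x\in\fg'$.

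Repeat the step $\fg\mapsto\fg'$ until it stabilizes, and call the result $\fg_0$. On $\fg_0$ take $\fu=\fu_{\max}$ and $Q(a)=\{t\in\fg_0\mid t+t^\dagger=a^\dagger a\}$. The formulas just given show that this is a quadratic structure, and its group is as claimed. If $|\fg|$ is odd, then $t=a^\dagger a/2$ shows that $\fg'=\fg$.

For the last claim, note that $\fh\subseteq\fr$. Let $a=m+m'\in\fg'$ with $m\in\fh$ and $m'\in\fh^\dagger$. Then $m=a-m'\in\fr^\dagger$, so $m$ and $m'$ lie in $\fg'$. The properties of $\fh$ therefore pass to $\fh\cap\fg'$, and by induction to $\fh\cap\fg_0$. Finally, $m^\dagger m=0$ gives $Q(m)=0$.
\end{proof}

\subsection{Matrices}

Let $\fu_k$ be the group of $S\in M_k(A)$ with $S^\dagger=-S$ and diagonal entries in $\fu$. For a row $c$ of length $k$ over $\fg$, let
\[
Q(c)=\{E\in M_k(A)\mid E+E^\dagger=c^\dagger c,\ E_{ii}\in Q(c_i)\text{ for all }i\}.
\]
This is a $\dagger$-stable coset of $\fu_k$, and $S$ is $c$-unitary exactly when $-S\in Q(cS)$. For any $E\in M_k(A)$ and any column $b$ over $A$,
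\[
b^\dagger Eb\equiv\sum_ib_i^\dagger E_{ii}b_i+\sum_{i<j}b_i^\dagger(E+E^\dagger)_{ij}b_j\pmod\fu .
\]
Together with the axioms, this shows that $B^\dagger\fu_kB\subseteq\fu_l$ for every $k\times l$ matrix $B$ over $A$, and that
\begin{equation}\label{matrixQ}
Q(cB)=B^\dagger Q(c)B\quad\text{and}\quad Q(c+d)=Q(c)+Q(d)+c^\dagger d
\end{equation}
modulo $\fu_l$ and $\fu_k$ respectively.

\begin{lem}\label{formal}
Let $S$ be $c$-unitary.
\begin{enumerate}[label=\emph{(\alph*)}]
\item We have $w(c,S)\in U$.
\item If $c=dB$, then $BSB^\dagger$ is $d$-unitary and $w(d,BSB^\dagger)=w(c,S)$.
\item Let $S''=S+S'+Sc^\dagger cS'$. Then $w(c,S'')=w(c,S)w(c,S')$, and $S''$ is $c$-unitary if and only if $S'$ is.
\item For a left ideal $\fm$, the set $N_\fm$ is a subgroup of $U_\fm$. In its definition one may fix any row whose entries generate $\fm^\dagger$ as a right $A$-module.
\end{enumerate}
\end{lem}

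\begin{proof}
By \eqref{matrixQ}, we have $-cSc^\dagger\in Q(cSc^\dagger)$ and $-BSB^\dagger\in Q(cSB^\dagger)$. This gives (a) and (b). For (c), put $h=1+c^\dagger cS'$, so that $S''=S'+Sh$. Since $(cS')^\dagger c=h^\dagger-1$, equation \eqref{matrixQ} gives
\[
Q(cS'')+S''=\big(Q(cS')+S'\big)+h^\dagger\big(Q(cS)+S\big)h=Q(cS')+S'.
\]
The product formula is immediate. Part (d) follows from (a)--(c).
\end{proof}

\subsection{The order of $U$}

The results of this subsection are not used later. They explain why Theorem~\ref{main} cannot be phrased in terms of a bijection $U\to\fu$.

\begin{thm}\label{order}
The map $\partial:\fg\to\fg/(\fu+\fg^2)$ given by $\partial(a)=a+Q(a)$ is additive, and
\[
|U|=|\fu|\,|\operatorname{coker}\partial|.
\]
\end{thm}

\begin{proof}
Additivity follows from axiom (3). The same axiom shows that if $m\in\fg^j$ with $j\ge2$, then $Q(m)\subseteq\fu+\fg^{2j-1}$. Hence $Q(g+m)\equiv Q(g)+m$ modulo $\fu+\fg^{j+1}$ for all $g\in G$. By successive approximation, $Q(G)$ is the full preimage in $\fg/\fu$ of the image of $\partial$. Lemma~\ref{identities} now gives $|G:U|=|Q(G)|=|\fg:\fu|/|\operatorname{coker}\partial|$.
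\end{proof}

\begin{cor}
Let $\Pi$ be a finite $2$-group in which $\pi^2=1$ has $r$ solutions. Let $\Pi_0$ be the subgroup generated by these solutions and the Frattini subgroup. For even $q$, the group of units of augmentation one in $\F_q\Pi$ that are unitary for $\pi^\dagger=\pi^{-1}$ has order
\[
|\Pi:\Pi_0|\,q^{(|\Pi|+r)/2-1}.
\]
\end{cor}

\begin{proof}
Let $\fg$ be the augmentation ideal. For $a=\beta(\pi-1)$ we have $a^\dagger a=t+t^\dagger$ with $t=\beta^2(\pi-1)$, so $\fg_0=\fg$. The space $\fu$ is spanned by the elements $\pi+\pi^{-1}\in\fg^2$ and the elements $\pi-1$ with $\pi^2=1$. It has dimension $(|\Pi|+r)/2-1$, and $\fg/(\fu+\fg^2)\cong\F_q\otimes\Pi/\Pi_0$. Under this isomorphism $\partial(a)=(\beta+\beta^2)\otimes\pi$. The elements $\beta+\beta^2$ form a subgroup of index two in $\F_q$, so $\operatorname{coker}\partial\cong\Pi/\Pi_0$.
\end{proof}

Divisibility by this power of $q$ is due to Balogh \cite{Bal}. The remaining factor was known for particular families; for example, it is $1$ for dihedral groups and $4$ for generalized quaternion groups \cite{BR}.

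\section{Superclasses}\label{superclasses}

Define
\[
\Psi=\mat1110\quad\text{and}\quad \widetilde Q\binom ab=Q(a)+b^\dagger a\in A/\fu\qquad(a,b\in A).
\]
Let $\Gamma$ be the group of all $M\in1+M_2(\fg)$ with $M^\dagger\Psi M=\Psi$ and $\widetilde Q\circ M=\widetilde Q$. For $M\in\Gamma$ and $u=1+x\in G$, write $M\binom x1=\binom ah$, where $a\in\fg$ and $h\in G$, and put
\[
M(u)=1+ah^{-1}.
\]
This is an action of $\Gamma$ on $G$. It preserves $U$, because
\[
Q(u)=\widetilde Q\binom x1=\widetilde Q\binom ah=h^\dagger Q(M(u))h.
\]
Let $P$ be the stabilizer of $1$ in $\Gamma$.

\begin{lem}\label{gamma}
\begin{enumerate}[label=\emph{(\alph*)}]
\item For $v\in U$, the matrix $L_v=\mat v{v-1}01$ lies in $\Gamma$, and $L_v(u)=vu$.
\item The group $P$ consists of the matrices $[g,s]=\mat g0{-g^{-\dagger}s}{g^{-\dagger}}$ with $g\in G$ and $s\in Q(g)$.
\item The $P$-orbit of $u$ is $K_u$, and $[v,0](u)=vuv^{-1}$ for $v\in U$.
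\end{enumerate}
\end{lem}

\begin{proof}
The matrix $\Psi$ represents the form $(a+b)^\dagger(a'+b')-b^\dagger b'$. The matrix $L_v$ fixes $b$ and multiplies $a+b$ by $v$, so it preserves this form. It adds $m=(v-1)(a+b)$ to $a$, and so changes $\widetilde Q$ by $Q(m)+(a+b)^\dagger m=(a+b)^\dagger Q(v)(a+b)=0$. This proves (a).

A matrix fixes $1$ exactly when it is lower triangular. If it also preserves $\Psi$, then the off-diagonal entries of $M^\dagger\Psi M$ force its diagonal to be $(g,g^{-\dagger})$ for some $g\in G$. It thus equals $[g,s]$ for some $s\in\fg$. By Lemma~\ref{identities}, this matrix changes $\widetilde Q\binom ab$ by $a^\dagger(Q(g)-s^\dagger)a$. The change vanishes for all $a\in A$ if and only if $s\in Q(g)$. In that case $g^\dagger g-s-s^\dagger=1$, which is the remaining condition for preserving $\Psi$. This proves (b), and (c) follows from the definition of the action.
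\end{proof}

Let $\cS$ be the space of $P$-invariant functions $U\to\mathbb C$. The orthogonal projection onto $\cS$ is $\Av\phi=|P|^{-1}\sum_{p\in P}\phi\circ p$. We write $(\phi*\psi)(u)=\sum_v\phi(v)\psi(v^{-1}u)$.

\begin{proof}[Proof of Theorem~\ref{main}\emph{(a)}]
For $M\in\Gamma$ and $u,v\in U$, the element $L_{M(v)}^{-1}ML_v$ fixes $1$ and sends $v^{-1}u$ to $M(v)^{-1}M(u)$. Therefore
\begin{equation}\label{invariance}
M(v)^{-1}M(u)\in K_{v^{-1}u}.
\end{equation}
It follows that for $\psi\in\cS$ and any function $\phi$,
\begin{equation}\label{commute}
(\phi*\psi)\circ M=(\phi\circ M)*\psi\quad\text{and}\quad\Av(\phi*\psi)=(\Av\phi)*\psi.
\end{equation}
In particular $\cS$ is closed under convolution. It contains the identity for convolution, as $K_1=\{1\}$, and it consists of class functions by Lemma~\ref{gamma}(c).

The class functions have a basis of orthogonal idempotents $\rho(1)\rho/|U|$, with $\rho$ irreducible. A subalgebra containing the identity is spanned by the sums of these idempotents over the blocks $X$ of a partition. So the corresponding $\sigma_X$ form a basis of $\cS$, and they are equal in number to the sets $K_u$. The inclusion $K_u\subseteq\widehat K_u$ is clear from \eqref{eqK}.
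\end{proof}

\section{Supercharacters}\label{supercharacters}

\subsection{Characters from admissible pairs}

\begin{lem}\label{move}
Let $v=1+y\in U$ and $p=[1+a,s]\in P$. Put $c=(a,y^\dagger)$ and $\kappa=(1-ys)^{-1}$. Then $v^{-1}p(v)=w(c,S)$ for a $c$-unitary matrix $S$ whose last column is $\binom{\kappa}{(a-s)\kappa}$.
\end{lem}

\begin{proof}
Put
\[
D=\mat10a{-1}=D^{-1}\quad\text{and}\quad F=\mat{-s}11{-y},\quad\text{so that}\quad F^{-1}=\mat{\kappa y}\kappa{1+s\kappa y}{s\kappa}.
\]
Using $\kappa=1+ys\kappa$, we find that
\[
p(v)-v=(1+a)\kappa y(1+a^\dagger)-y=(a,y)F^{-1}c^\dagger .
\]
As $v^{-1}=1+y^\dagger$ and $v^{-1}y=-y^\dagger$, we have $v^{-1}(a,y)=cD$. Hence $v^{-1}p(v)=w(c,S)$ with $S=DF^{-1}$, and the last column of $S$ is as stated. Now let
\[
E=-S^{-1}=-FD=\mat{s-a}1{ya-1}{-y}.
\]
We have $s-a\in Q(a)$, and $-y\in Q(y^\dagger)$ because $v^{-1}\in U$. So $E$ and $E^\dagger$ lie in $Q(c)$. By \eqref{matrixQ}, $Q(cS)$ contains $S^\dagger E^\dagger S=-S$.
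\end{proof}

For a left ideal $\fm$, let $\Gamma_\fm$ be the subgroup of $\Gamma$ that fixes $\binom01$ modulo $\fm$, and put
\[
P_\fm=P\cap\Gamma_\fm=\{[g,s]\in P\mid g\in1+\fm^\dagger\}.
\]
Lemma~\ref{move} gives
\begin{equation}\label{Pm}
p(v)\in vN_\fm\quad\text{for all }v\in U_\fm\text{ and }p\in P_\fm.
\end{equation}
Taking $p=[u,0]$ with $u\in U_\fm$, we see that $N_\fm$ contains the commutator subgroup of $U_\fm$, as promised.

Let $(\fm,\tau)$ be admissible, and let $\dot\tau$ be the extension of $\tau$ by zero to $U$. If $M\in\Gamma_\fm$, then $v=M(1)$ lies in $U_\fm$, and $M\in L_vP_\fm$. So \eqref{Pm} implies that
\begin{equation}\label{eigen}
\dot\tau\circ M=\tau(M(1))\,\dot\tau\quad\text{for all }M\in\Gamma_\fm.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}\emph{(b)}]
Since $|P:P_\fm|=|\fg:\fm|$, we have
\[
\chi_{\fm,\tau}=|\fg:\fm|\,\Av\dot\tau=\sum_{p\in P_\fm\backslash P}\dot\tau\circ p.
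\]
Fix $p=[g,s]$ and let $V_p=U_{\fm g^{-\dagger}}$. An element $v=1+y$ of $U$ lies in $V_p$ exactly when $yg^\dagger\in\fm$. We have $p(v)-1=g(1-ys)^{-1}yg^\dagger$ and $p^{-1}\binom01=\binom0{g^\dagger}$. Hence each of the three conditions
\[
p(v)\in U_\fm,\qquad pL_vp^{-1}\in\Gamma_\fm,\qquad p[v,0]p^{-1}\in P_\fm
\]
is equivalent to $v\in V_p$. By the first, $\dot\tau\circ p$ has support $V_p$. By the second and \eqref{eigen}, we have $\dot\tau(p(vu))=\tau(p(v))\dot\tau(p(u))$ for $v\in V_p$, so $\tau\circ p$ is a linear character of $V_p$. By the third, $V_p$ is the stabilizer of $P_\fm p$ when $v\in U$ acts by right multiplication by $[v,0]$. Grouping the cosets into orbits, we obtain
\begin{equation}\label{induced}
\chi_{\fm,\tau}=\sum_{p\in P_\fm\backslash P/U}\Ind_{V_p}^U(\tau\circ p).\qedhere
\end{equation}
\end{proof}

\subsection{Maximal pairs}

The next lemma is a converse to Lemma~\ref{move}. It will turn any obstruction to enlarging an admissible pair into an element of $P$.

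\begin{lem}\label{converse}
Let $\fm$ be a left ideal, $v=1+y\in U$, $b\in A$ and $\fm'=\fm+Aby$. For every $w\in N_{\fm'}$ there is $p=[1+a,s]\in P_\fm$ with $a,s\in\fg b$ and $w\in v^{-1}p(v)N_\fm$.
\end{lem}

\begin{proof}
Let the entries of the row $c$ generate $\fm^\dagger$. Then those of $(c,y^\dagger b^\dagger)$ generate $(\fm')^\dagger$. Put $c'=(c,y^\dagger)$, and apply Lemma~\ref{formal}(d), and then Lemma~\ref{formal}(b) with $B=\operatorname{diag}(1,\dots,1,b^\dagger)$. We get $w=w(c',S)$ for a $c'$-unitary matrix $S$ with last column $\binom\xi r$, where $\xi$ has entries in $Ab$. Moreover $r\in b^\dagger\fg b\subseteq\fg b$, since the diagonal entries of a matrix that is unitary for some row lie in $\fg$.

Put $d=c\xi\in\fm^\dagger\cap\fg b$, and define
\[
\kappa=1+y(d-r),\qquad a=d\kappa^{-1},\qquad s=(d-r)\kappa^{-1}.
\]
Then $a\in\fm^\dagger$. Also $a,s\in\fg b$, because $\fg b$ is a subring and $\kappa^{-1}\in1+\fg b$. As $S$ is $c'$-unitary and $-y^\dagger\in Q(y^\dagger)$,
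\[
-r\in Q(d+y^\dagger r)=Q(d)-r^\dagger y^\dagger r+d^\dagger y^\dagger r.
\]
In other words $-\kappa^\dagger r\in Q(d)$. Hence $s-a=\kappa^{-\dagger}(-\kappa^\dagger r)\kappa^{-1}\in Q(a)$, and $p=[1+a,s]$ lies in $P_\fm$.

We have $(1-ys)^{-1}=\kappa$, $(a-s)\kappa=r$ and $(a,y^\dagger)=c'\mat{\xi\kappa^{-1}}001$. Lemmas~\ref{move} and \ref{formal}(b) therefore give $v^{-1}p(v)=w(c',S_1)$, where $S_1$ is $c'$-unitary and has the same last column $\binom\xi r$ as $S$. Put
\[
S_2=(1+S_1(c')^\dagger c')^{-1}(S-S_1).
\]
By Lemma~\ref{formal}(c), $S_2$ is $c'$-unitary and $w=v^{-1}p(v)\,w(c',S_2)$. The last column of $S_2$ is zero. So is its last row, because $S_2^\dagger=-(1+S_2^\dagger(c')^\dagger c')S_2$. Deleting this row and column leaves a $c$-unitary matrix, and so $w(c',S_2)\in N_\fm$.
\end{proof}

We will use the following observation twice. Suppose that $(\fm,\tau)$ is admissible, and that $\fm'\supseteq\fm$ is a left ideal with $\fg\fm'\subseteq\fm$. Then $N_{\fm'}\subseteq U_\fm$. If $\tau$ is trivial on $N_{\fm'}$, then every irreducible constituent $\tau'$ of $\Ind_{U_\fm}^{U_{\fm'}}(\tau)$ extends $\tau$ and gives an admissible pair $(\fm',\tau')$, because $U_{\fm'}/N_{\fm'}$ is abelian.

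\begin{lem}\label{vanish}
Let $(\fm,\tau)$ be maximal, and put $\tau_v(u)=\dot\tau(v^{-1}u)$. If $v\in U\setminus U_\fm$, then $\Av\tau_v=0$.
\end{lem}

\begin{proof}
Write $v=1+y$. As $y\notin\fm$ and $\fg$ is nilpotent, there is $b\in A$ with $by\notin\fm$ and $\fg by\subseteq\fm$. Let $\fm'=\fm+Aby$. By the observation and maximality, there is $w\in N_{\fm'}$ with $\tau(w)\ne1$. Choose $p=[1+a,s]$ as in Lemma~\ref{converse}. Then $a^\dagger$, $ay$ and $sy$ lie in $\fm$, so
\[
p\binom y1=\binom{y+ay}{(1+a^\dagger)^{-1}(1-sy)}\equiv\binom y1=L_v\binom01\pmod\fm.
\]
Thus $M=L_v^{-1}pL_v$ lies in $\Gamma_\fm$, and $\tau(M(1))=\tau(v^{-1}p(v))=\tau(w)$. By \eqref{eigen}, we have $\tau_v\circ p=\tau(w)\tau_v$. Averaging gives $\Av\tau_v=\tau(w)\Av\tau_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\emph{(c)} and \emph{(d)}]
Let $(\fm,\tau)$ be maximal, and let $\psi\in\cS$. Since $\psi$ is a class function, \eqref{commute} and Lemma~\ref{vanish} give
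\[
(\Av\dot\tau)*\psi=\Av(\psi*\dot\tau)=\sum_{v\in U}\psi(v)\Av\tau_v=\bigg(\sum_{v\in U_\fm}\psi(v)\tau(v)^{-1}\bigg)\Av\dot\tau.
\]
So $\Av\dot\tau$ spans an ideal of $\cS$. It takes the value $1$ at the identity, and hence equals $\sigma_X/\sigma_X(1)$ for a single block $X$. Thus $\chi_{\fm,\tau}$ is a supercharacter.

Conversely, fix $X$, and consider the admissible pairs $(\fm,\tau)$ for which $\tau$ occurs in the restriction of $\sigma_X$. The pair with $\fm=0$ is one of them. Suppose that such a pair has a proper admissible extension $(\fm'',\tau'')$. The left ideal $\fm'=\{m\in\fm''\mid\fg m\subseteq\fm\}$ properly contains $\fm$, and $\tau$ is trivial on $N_{\fm'}\subseteq N_{\fm''}$. By the observation and Frobenius reciprocity, some admissible pair $(\fm',\tau')$ also occurs in $\sigma_X$. Continuing, we reach a maximal pair that occurs in $\sigma_X$. For this pair $\langle\sigma_X,\Av\dot\tau\rangle=\langle\sigma_X,\dot\tau\rangle\ne0$, so $\chi_{\fm,\tau}$ is a positive multiple of $\sigma_X$. This proves (c).

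In the situation of (d) we have $N_\fh=1$. So $U_\fh$ is abelian and all of its linear characters are admissible. We may then start the process above at $\fh$, and obtain a maximal pair with $\fm\supseteq\fh$. For $g\in G$ and $m\in\fh$ we have $Q(g+m)=Q(g)+g^\dagger m$. As $g^\dagger\fh=\fh$ and $\fh+\fu=\fg$, we can choose $m$ with $g+m\in U$. Therefore $G=U(1+\fh)$, and applying $\dagger$ gives $G=(1+\fm^\dagger)U$. The sum \eqref{induced} thus has only one term.
\end{proof}

\subsection{The split case}

\begin{proof}[Proof of Theorem~\ref{split}]
The map $f:G\to\fg$ has inverse $z\mapsto1+z(1-\epsilon z)^{-1}$. If $h=1+\epsilon x$, then
\[
h^\dagger f(1+x)h=x+x^\dagger\epsilon^\dagger x\in Q(1+x).
\]
Hence $f(U)=\fu$. Put $C=\mat10\epsilon1\in M_2(R)$. Since $C\binom x1=\binom{f(1+x)}1h$, the map $f$ carries the action of $M\in\Gamma$ to the fractional linear action of $CMC^{-1}$.

\bigbreak

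(a) For $g\in G$ we have $Q(g)=g^\dagger\epsilon g-\epsilon+\fu$, and
\[
C[g,s]C^{-1}=\mat g0{g^{-\dagger}t}{g^{-\dagger}},\quad\text{where }t=g^\dagger\epsilon g-\epsilon-s.
\]
As $s$ runs over $Q(g)$, the element $t$ runs over $\fu$.

\bigbreak

(b) For $z\in\fu$, let $T_z=C^{-1}\mat1z01C\in1+M_2(\fg)$. This matrix preserves $\Psi=C^\dagger\mat0110C$. It sends $\binom ab$ to $\binom{a+m}{b-\epsilon m}$, where $m=zr$ and $r=\epsilon a+b$. It therefore changes $\widetilde Q$ by
\[
m^\dagger\epsilon^\dagger m+(a+b)^\dagger m-m^\dagger\epsilon^\dagger(a+m)\equiv(a^\dagger\epsilon^\dagger+b^\dagger)m=r^\dagger zr\equiv0\pmod\fu.
\]
So $T_z\in\Gamma$, and $f(T_z(u))=f(u)+z$.

The operators $\phi\mapsto\phi*\sigma_X/|U|$ are complementary projections, and they commute with the $T_z$ by \eqref{commute}. The common eigenspaces of the $T_z$ are the lines spanned by the functions $\lambda\circ f$. Hence each $\lambda\circ f$ is fixed by one projection and killed by the others. If it is fixed by the projection for $X$, then so is $\Av(\lambda\circ f)$, which must then equal $\sigma_X/\sigma_X(1)$. Applying this projection to the regular character $\sum_\lambda\lambda\circ f$ gives the formula for $\sigma_X$.

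\bigbreak

(c) Write $z=d-d^\dagger$. For $b\in\fg$,
\[
(1+zb)^{-1}\cdot z=z(1+bz)^{-1}(1-b^\dagger z)^{-1}=z(1+tz)^{-1},\quad\text{where }t=b-b^\dagger-b^\dagger zb.
\]
Here $t=b_1-b_1^\dagger$ with $b_1=b-b^\dagger db$. The map $b\mapsto b_1$ is injective: if $b$ and $b'$ have the same image and $b-b'\in\fg^j$, then $b-b'\in\fg^{j+1}$. It is therefore bijective, and $t$ takes every value in $\fu_{\min}$. By (a), $f(K_u)=G\cdot f(u)$. The function in (b) is now $|G\cdot\lambda|^{-1}\sum_{\mu\in G\cdot\lambda}\mu\circ f$.

\bigbreak

(d) If $z^\dagger=-z$, then $z=\epsilon z-(\epsilon z)^\dagger$, so $\fu_{\min}=\fu_{\max}$. As $f(u)\in(u-1)G$, it suffices to show that if $z,z'\in\fu$ and $z'\in GzG$, then $z'\in G\cdot z$. As in \cite{And}, the identity $g_1zg_2=g_1g_2^{-\dagger}(g_2^\dagger\cdot z)$ reduces this to the case $z'=(1+a)z$, say with $a\in\fg^j$. Then $az\in\fu$, so $az=za^\dagger$ and
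\[
(1+\epsilon a)\cdot z=(1+\epsilon a)(1+\epsilon^\dagger a)z=(1+a+\epsilon\epsilon^\dagger a^2)z.
\]
Replacing $z$ by this element, we may assume that $a\in\fg^{2j}$. After finitely many steps $a=0$.
\end{proof}

Taking $M=T_{-f(v)}$ in \eqref{invariance} shows that $f(u)-f(v)\in f(K_{v^{-1}u})$. Hence, in the split case,
\begin{equation}\label{sums}
f(KK')=f(K)+f(K')\quad\text{for all unions of superclasses }K\text{ and }K'.
\end{equation}

\section{Supercharacter theories of the unipotent symplectic groups in characteristic two}\label{symplectic}

Let $q$ be even, and let $U=USp_{2n}(\F_q)$ be as in Section~\ref{osp}. We classify its superclasses and then prove that the theory is optimal. Its supercharacters are given by Theorems~\ref{main}(d) and \ref{split}(b); we do not evaluate those sums in closed form.

\subsection{Superclasses}

Identify $u\in U$ with the matrix $Z=f(u)J$. The matrices that occur are the symmetric ones with $Z_{ij}=0$ for $i+j>2n$. By Theorem~\ref{split}(a), the superclasses are the equivalence classes generated by the moves
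\begin{equation}\label{moves}
Z\mapsto gZg^t\quad\text{and}\quad Z\mapsto Z+ZTZ,
\end{equation}
where $g\in G$, and $T$ is symmetric with $T_{kl}=0$ for $k+l\le2n+1$. Indeed, $z(1+tz)^{-1}=z+zt'z$ with $t'=t(1+zt)^{-1}$, the map $t\mapsto t'$ permutes $\fu$, and we take $T=Jt'$. Note that $1+ZT\in G$.

The sets $U\cap\widehat K_u$ correspond to the sets of symmetric matrices in the two-sided orbits $GZG^t$. Each two-sided orbit contains exactly one matrix with at most one nonzero entry in each row and column \cite[Appendix A]{DI}.

\bigbreak

Let $e_1,\dots,e_{2n}$ be the standard basis, and put $F_j=\langle e_1,\dots,e_j\rangle$ and $V_j=e_j+F_{j-1}$. A \emph{block} is a matrix of the form
\[
\gamma e_ie_i^t\qquad\text{or}\qquad\gamma(e_ie_j^t+e_je_i^t)+\delta e_ie_i^t\quad(i<j),
\]
where $\gamma\in\F_q^\times$ and $\delta\in\F_q$. Its index set is $\{i\}$ or $\{i,j\}$ respectively. A \emph{block matrix} is a sum of blocks with disjoint index sets. We call it \emph{reduced} if every block $\{i,j\}$ with $\delta\ne0$ satisfies two conditions: $j\le n$, and every block whose indices all lie strictly between $i$ and $j$ has zero diagonal. Changing the labels $\delta$ does not change the two-sided orbit. So the two-sided orbit of a block matrix determines, and is determined by, the index sets and the labels $\gamma$.

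\begin{lem}\label{blocks}
Every symmetric matrix $Z$ equals $gZ_0g^t$ for some $g\in G$ and some block matrix $Z_0$.
\end{lem}

\begin{proof}
Let $j$ be the last nonzero row of $Z$. If $\gamma=Z_{jj}\ne0$, subtract $\gamma ww^t$, where $w=\gamma^{-1}Ze_j\in V_j$. This clears row and column $j$.

Otherwise, let $\gamma=Z_{ij}$ be the last nonzero entry of column $j$. Put $\delta=Z_{ii}$, $v=\gamma^{-1}Ze_j\in V_i$ and $w=\gamma^{-1}(Ze_i+\delta v)\in V_j$. Subtracting $\gamma(vw^t+wv^t)+\delta vv^t$ clears the rows and columns $i$ and $j$.

In both cases zero rows stay zero. Repeat until nothing is left, and take the vectors $v$ and $w$ as the corresponding columns of $g$.
\end{proof}

\begin{thm}\label{classification}
Each superclass of $USp_{2n}(\F_q)$ contains exactly one reduced block matrix.
\end{thm}

\begin{proof}
By Lemma~\ref{blocks}, the superclass contains a block matrix $Z$. Consider a block $\{i,j\}$ with labels $\gamma$ and $\delta\ne0$. If $j>n$, the second move in \eqref{moves} with $T=\beta e_je_j^t$ adds $\beta\gamma^2e_ie_i^t$ to $Z$. If a block lying between $i$ and $j$ has $Z_{kk}\ne0$, let $g\in G$ send $e_k$ to $e_k+\beta e_i$, send $e_j$ to $e_j+\gamma^{-1}\beta Ze_k$, and fix the other basis vectors. Then $gZg^t=Z+\beta^2Z_{kk}e_ie_i^t$. In either case we can make $\delta=0$ and change nothing else. This proves existence.

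For uniqueness, given $i<j\le n$, define
\[
Y(Z)=\{y\in\langle e_i,\dots,e_{2n}\rangle\mid Zy\in F_j\}.
\]
For $\delta\in\F_q$, consider the property that $y^tZy=\delta y_i^2$ for all $y\in Y(Z)$. The first move in \eqref{moves} preserves it, since $y\mapsto g^ty$ maps $Y(gZg^t)$ onto $Y(Z)$ and preserves $y_i$. The second move does not change $Y(Z)$. It changes $y^tZy$ by $(Zy)^tT(Zy)$, which is zero as $Zy\in F_n$. So the property depends only on the superclass.

Let $Z$ and $Z'$ be reduced block matrices in the same superclass. They have the same index sets and labels $\gamma$. Suppose that the block $\{i,j\}$ of $Z$ has $\delta\ne0$. The nonzero columns of $Z$ end in distinct rows, so $Y(Z)$ is spanned by the $e_k$ with $k\ge i$ and $Ze_k\in F_j$. As $Z$ is reduced, $k=i$ is the only such index with $Z_{kk}\ne0$. Since $y^tZy=\sum_kZ_{kk}y_k^2$, the matrix $Z$ has the property above. Then so does $Z'$, and taking $y=e_i$ gives $Z'_{ii}=\delta$. By symmetry, $Z=Z'$.
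\end{proof}

For example, $USp_4(\F_q)$ has $3q^2-2q$ superclasses when $q$ is even.

\subsection{Comparison with the type $A$ superclasses}

\begin{thm}\label{coarsest}
Let $U=USp_{2n}(\F_q)$, with $q$ even and $n\ge2$.
\begin{enumerate}[label=\emph{(\alph*)}]
\item If the sets $U\cap\widehat K_u$ are unions of superclasses in some supercharacter theory of $U$, then so are the sets $K_u$.
\item The sets $U\cap\widehat K_u$ are not the superclasses of any supercharacter theory of $U$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix a theory as in (a). Call a set of matrices \emph{good} if it is a union of superclasses both for that theory and for ours. Good sets are closed under Boolean operations, and by \eqref{sums} they are closed under addition. For $\gamma\ne0$, define
\begin{align*}
C_i(\gamma)&=\{\gamma vv^t\mid v\in V_i\} &&(i\le n),\\
B_{ij}(\gamma,\delta)&=\{\gamma(vw^t+wv^t)+\delta vv^t\mid v\in V_i,\ w\in V_j\} &&(i<j,\ i+j\le2n),
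\end{align*}
and put $B_{ij}(\gamma)=\bigcup_\delta B_{ij}(\gamma,\delta)$. By Lemma~\ref{blocks}, each of $C_i(\gamma)$ and $B_{ij}(\gamma)$ is the set of symmetric matrices in a two-sided orbit. These sets are therefore good.

Let $j\le n$ and $\beta\ne0$. The set $C_j(\beta)+C_j(\beta)$ consists of the matrices $\beta(dw^t+wd^t+dd^t)$ with $w\in V_j$ and $d\in F_{j-1}$. Its intersection with $B_{ij}(\gamma)$ is $B_{ij}(\gamma,\gamma^2/\beta)$. So $B_{ij}(\gamma,\delta)$ is good for every $\delta\ne0$. The matrices in these sets have nonzero diagonal, so the complement of their union in $B_{ij}(\gamma)$ is $B_{ij}(\gamma,0)$. This set is good as well.

Now let $Z$ be a block matrix representing a superclass. To each block assign the corresponding set: $C_i(\gamma)$ for a block $\{i\}$, $B_{ij}(\gamma,\delta)$ for a block $\{i,j\}$ with $j\le n$, and $B_{ij}(\gamma)$ for one with $j>n$. The sum $\Sigma$ of these sets is good and contains $Z$. The index sets are disjoint, so every element of $\Sigma$ has the form $gZ'g^t$, where $Z'$ differs from $Z$ only in the labels $\delta$ of blocks with $j>n$. We saw in the proof of Theorem~\ref{classification} that such a $Z'$ lies in the superclass of $Z$. Hence $\Sigma$ is that superclass, which proves (a).

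If the sets $U\cap\widehat K_u$ were the superclasses of a theory, then no good set could be a proper nonempty subset of one of them. But $B_{12}(1,0)$ is such a subset of $B_{12}(1)$. This proves (b).
\end{proof}

\end{document}
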